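\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{The equation $(x-d)^5+x^5+(x+d)^5=y^n$, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett and Koutsianas found all solutions of this equation with
$\gcd(x,d)=1$ and $n\geq2$, by extensive machine computation. We give a proof
that can be checked with pencil and paper. A few small linear systems replace
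the newforms of levels $8960$ and $44800$, and quadratic reciprocity and a
$2$-adic descent replace the Chabauty computations.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Schinzel and Tijdeman \cite{ST}, a separable integer polynomial
of degree at least three represents only finitely many perfect powers. No such
general theorem is known for binary forms at coprime arguments. Among the few
forms that can be treated are some sums of like powers in arithmetic
progression; see \cite{Survey} for a survey. For three terms, van Langen
\cite{vL} settled the case of fourth powers. Fifth powers were treated by
Bennett, Patel and Siksek \cite{BPS} for consecutive integers, and then by
Bennett and Koutsianas \cite{BK}, whose theorem is our subject.

\begin{theorem}[Bennett--Koutsianas]\label{thm:main}
Let $x,d,y,n$ be integers with $\gcd(x,d)=1$, $n\geq2$ and
\begin{equation}\label{eq:main}
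(x-d)^5+x^5+(x+d)^5=y^n.
\end{equation}
Then $x=0$, $|d|=1$, or $|x|=1$, $|d|=2$.
\end{theorem}

The proof in \cite{BK}, the only one we know, rests on three Magma
computations. For $n\geq7$, it computes and sieves $269$ classes of newforms of
levels up to $44800$. For $n=3$, it applies the Chabauty--Coleman method to a
curve of genus $3$. For $n=5$, it treats eight genus one curves over a quintic
field, using Mordell--Weil generators, elliptic curve Chabauty and the
Mordell--Weil sieve.

We need none of these computations, and we assume no result of \cite{BK}. For
$n\geq7$, the idea is that the Frey curve is almost completely known at its
\emph{bad} primes. After a quartic twist, this prescribes eigenvalues of Hecke
operators at $2$, $3$ and $5$, which on a definite quaternion algebra are sums
of at most five terms. For $n=3$, two Hilbert symbols replace the genus $3$
curve. For $n=5$, we use one elliptic curve over the quintic field, and need
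neither its exact rank nor its generators. The one major theorem we add is the
Jacquet--Langlands correspondence. From tables we take only the newforms of
levels $35$, $70$ and dividing $256$, and the class numbers and units of two
quadratic fields.

The Frey curve comes from \cite{BS,BPS}. The factorization below, the remark
that $3\mid y$, and the auxiliary elliptic curves for $n=2$, $n=3$ and over
$\QQ(\sqrt[5]7)$ are those of \cite{BK}. Lowering a level by twisting is
classical \cite{AL}, and local types are used in the modular method in
\cite{BCDDF}. Our last step is an instance of Stoll's Selmer group Chabauty
\cite{Stoll}, which builds on ideas of McCallum and of Poonen and Stoll.

\section{Preliminaries}

If $x=0$ then $|d|=1$. We may therefore assume that $x>0$ and that $n$ is
prime. Put $T=x^2+d^2$, $\tau=T/x^2$ and
$$
F=3x^4+20x^2d^2+10d^4=10T^2-7x^4.
$$
Then $\gcd(T,7x)=1$, and \eqref{eq:main} reads $xF=y^n$. With
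$\kappa=\gcd(x,10)$, the integer $F/\kappa$ is prime to $70x$, so
\begin{equation}\label{eq:ab}
x=\kappa^{n-1}a^n,\qquad F=\kappa b^n.
\end{equation}
If $3\mid d$ then $3\,\|\,F$, which is impossible. Hence $3\nmid d$, so
$F\equiv1-x^2\pmod3$ and $3\mid xF$.

The field $\QQ(\sqrt{70})$ has class number $2$ and fundamental unit
$\eta=251+30\sqrt{70}$. Let $c=10/\kappa$. The element
$cT+(x^2/\kappa)\sqrt{70}$ has norm $cb^n$ and no rational prime factor. It
thus generates an ideal $\mathfrak c\mathfrak b^n$ with $\mathfrak c^2=(c)$. If
$n$ is odd, $\mathfrak{cb}$ is principal, and so
\begin{equation}\label{eq:quad}
T\sqrt{c}+\frac{x^2}{\kappa}\sqrt{7\kappa}
=\eta^m\bigl(u\sqrt c+v\sqrt{7\kappa}\bigr)^n,\qquad u,v\in\ZZ,\quad 0\leq m<n.
\end{equation}
We write $\sim$ for equality up to nonzero squares.

\section{The case $n\geq7$}\label{sec:mod}

Let $e=1$ if $5\mid x$ and $e=5$ otherwise, and consider
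$$
E:\ Y^2=X^3+4eTX^2+\tfrac{14}{5}e^2x^4X,\qquad \Delta=2^9\,5^{-3}\,7^2e^6x^8F.
$$
The reduction is multiplicative at the primes dividing $7xF$, and it is split
at $5$ if $5\mid x$. (For even $x$, use the model
$Y^2+XY=X^3+\frac{eT-1}4X^2+\frac{7e^2x^4}{640}X$.) Since $E$ has a rational
point of order $2$ and nonintegral $j$-invariant, $E[n]$ is irreducible
\cite{Mazur,Kenku}. By \eqref{eq:ab}, modularity \cite{Wiles,BCDT} and level
lowering \cite{Ribet}, $E[n]$ arises modulo a prime $\fn\mid n$ of
$\overline\QQ$ from a weight $2$ newform $f$ with trivial character and level
$N$ composed of $2$, $5$ and $7$. As $n\nmid v_7(\Delta)$, we have $7\,\|\,N$.
Likewise, if $5\mid x$, then $5\,\|\,N$ and $a_5(f)=1$. As $3\mid xF$,
\begin{equation}\label{eq:a3}
a_3(f)\equiv\pm4\pmod\fn.
\end{equation}

Let $\chi_5$ be a quartic character modulo $5$ if $e=5$, and trivial otherwise.
Let $\chi_2$ be a quartic character of conductor $16$ belonging to
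$\QQ(\sqrt{-2-\sqrt2})$ if $d$ is even, and trivial otherwise. Let $g$ be the
newform attached to $f\otimes\chi_2\chi_5$. Its character is
$\psi=(\chi_2\chi_5)^2$. Put $\ep=\chi_5(2)^2=\pm1$.

\begin{proposition}\label{prop:local}
The level of $g$ is $35$ times a power of $2$. Moreover:
\begin{enumerate}
\item If $x$ is even, the level is $35$ or $70$.
\item If $d$ is even, the level is $280$, and $a_2(g)\equiv1\pm i$ for a
suitable choice of $\chi_5$.
\item If $xd$ is odd and $e=5$, the component of $f$ at $2$ is that of
$C:Y^2=X^3+2X$, and $a_5(g)\equiv1+2i$ when $\chi_5(2)=i$. If $xd$ is odd and
$e=1$, the component is the unramified quadratic twist of that of $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
We shall see that, at each additive prime, inertia acts on the Tate module of
$E$ through a nonscalar $2$-group. Hence $f$ is not a twist of Steinberg there,
and inertia acts for $f$ through a finite group whose order has no prime factor
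above $3$. Representations of groups of order prime to $n$ are determined by
their reductions. So $f$ and $E$ agree on inertia, and if one local
representation is abelian then so is the other. If inertia acts absolutely
irreducibly, they differ by an unramified twist. This twist is quadratic and
trivial modulo $\fn$, hence trivial. It therefore suffices to study $E$.

Let $e=5$. Over $\QQ_5(\zeta_5)=\QQ_5(\sqrt[4]{-5})$, one and the same scaling
gives both $E$ and $Y^2=X^3-5X$ the good reduction $Y^2=X^3+X$. The two curves
thus have the same representation at $5$. The second has Hecke character
$(\pi)\mapsto\overline{(5/\pi)}_4\,\pi$ for $\pi\equiv1\pmod{2+2i}$
\cite[Ch.~18]{IR}. By quartic reciprocity, its twist by $\chi_5$, with
$\chi_5(2)=i$, is $(\pi)\mapsto\bigl(\frac{\pi}{2+i}\bigr)_2\pi$. This is tamely
ramified at $2+i$ and has the value $1+2i$ at $\pi=-1-2i$. The assertions at
$5$ follow, and so does (1).

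Now let $x$ be odd. The curves for $e=1$ and $e=5$ are twists of each other by
$5$, so consider $Y^2=X^3+20\tau X^2+70X$ over $\QQ_2$.

If $d$ is even, then $\tau\equiv1\pmod4$. Put $r=2+\sqrt2$, $X=r(1-2X_1)$ and
$Y=\sqrt{-2r^3}\,(2Y_1+\sqrt2X_1+1)$. This gives an integral model reducing to
$Y_1^2+Y_1=X_1^3+X_1$, with Frobenius eigenvalues $-1\pm i$. So $E$ has good
reduction over the cyclic quartic field $\QQ_2(\sqrt{-r})$. As
$v_2(\Delta)=9$, inertia acts by $\chi_2\oplus\bar\chi_2$. Hence $g$ has level
$280$, and $a_2(g)$ is congruent to $\chi_5(2)(-1\pm i)$ if $e=5$ and to
$1\pm i$ if $e=1$. This proves (2).

If $d$ is odd, then $\tau\equiv2\pmod4$, and the curve has a model
$Y^2=X^3+AX+B$ with $A\equiv6\pmod{32}$ and $v_2(B)=4$. The curves
$$
Y^2=X^3+A_sX+16s(27+4s^4),\qquad A_s=2(27-36s^2-4s^4),
$$
form the Hesse pencil of $Y^2=X^3-8X$, which is $2$-isogenous to $C$. They
therefore have $3$-torsion isomorphic to $C[3]$ (see \cite{RS}). For
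$s\in\ZZ_2^*$ we have $A/A_s=w_s^4$ with $w_s\in1+4\ZZ_2$. The map
$s\mapsto B/(16w_s^6(27+4s^4))$ is a contraction of $\ZZ_2^*$, and its fixed
point places our curve in the pencil. Inertia acts for $C$ through the
quaternion group of order $8$ \cite{Kraus}. The argument of the first
paragraph, applied modulo $3$, now proves (3).
\end{proof}

\subsection{The case of even $x$}\label{sec:xeven}
For the weight $2$ newforms of level $35$ or $70$, the coefficient $a_3$ is a
root of the following polynomial \cite{LMFDB}.
$$
\begin{array}{c|cc}
&\text{level }35&\text{level }70\\\hline
\psi=1&(X-1)(X^2+X-4)&X\\
\psi=(\frac{\cdot}{5})&X^2+1&X^2+6
\end{array}
$$
By \eqref{eq:a3}, $a_3(g)\equiv\pm4$ in the first row and $a_3(g)\equiv\pm4i$
in the second. This forces $n\leq5$.

\subsection{The case of even $d$}
The definite quaternion algebra $\BB$ of discriminant $7$ has the maximal order
$$
\OO=\ZZ[\omega]+\ZZ[\omega]\iota,\qquad
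\omega^2=\omega-2,\quad\iota^2=-1,\quad\iota\omega=\bar\omega\iota,
$$
of class number one, with $\OO^*=\langle\iota\rangle$. The correspondence of
Eichler and Jacquet--Langlands \cite{Eichler,JL} realizes $g$ on
$\BB^*\backslash\widehat\BB^*=\OO^*\backslash\widehat\OO^*$. Concretely, identify
$\OO/40\OO$ with $M_2(\ZZ/40)$. There is then a function $\Psi\neq0$ on
$(\ZZ/40)^2$, zero on imprimitive vectors, with $\Psi(\iota v)=\Psi(v)$,
$\Psi(cv)=\psi(c)\Psi(v)$ and
\begin{equation}\label{eq:Brandt}
a_p(g)\Psi(v)=\sum_{\gamma\in\OO^*\backslash\OO,\ \gamma\bar\gamma=p}\Psi(\gamma v)
\end{equation}
for every prime $p$. We scale $\Psi$ to have nonzero reduction modulo $\fn$, and
work in the residue field. Choose $i$ there so that $a_2=a_2(g)=1-i$.

Modulo $8$, take $\omega=\left(\begin{smallmatrix}6&0\\0&3\end{smallmatrix}\right)$
and $\iota=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Modulo $5$,
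let $\OO$ act on $\FF_{25}=\FF_5[\omega]$, with $\iota v=\omega^2v^5$. Here
$\omega$ has order $24$ and $\omega^6=2$. Then $\Psi$ is determined by
$$
\Psi_c(k)=\Psi\bigl((c,1),\omega^k\bigr),\qquad c\in\{0,1,2,4,5,6\},
$$
and $\Psi_c(k+6)=\ep\Psi_c(k)$. Write $(1+\iota)\omega^k=\pm\omega^{k'}$, so that
$k'=5,7,3,6,4,8,11$ for $k=0,\dots,6$. For $p=2$ the sum \eqref{eq:Brandt} is
over $\omega$, $\iota\bar\omega$ and $1+\iota$. It gives
\begin{align*}
a_2\Psi_0(k),\ a_2\Psi_4(k)&=-\Psi_0(k+1)\pm\Psi_1(k'),\\
a_2\Psi_2(k),\ a_2\Psi_6(k)&=-\Psi_4(k+1)\pm\Psi_5(k'),\\
a_2\Psi_5(k),\ a_2\Psi_1(k)&=-\Psi_2(k+1)\pm\Psi_6(5k+3),
\end{align*}
where the upper sign belongs to the first entry. Put $u_k=\Psi_0(k)$ and
$z_k=\Psi_5(k)$. The first line says that $\Psi_1(k')=r_k$ and $\Psi_4(k)=-s_k$,
where
$$
r_k=(1-i)u_k+u_{k+1},\qquad s_k=u_k+(1+i)u_{k+1}.
$$
The other two lines give
\begin{equation}\label{eq:U2}
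\Psi_1(k)+z_k+i\bigl(z_{(k+1)'}+s_{k+2}\bigr)=0.
\end{equation}
For $p=7$ there is one term, $\gamma=2\omega-1$, which is $\omega^{-3}$ modulo
$5$. With $\sigma=-1/a_7(g)$, so that $\sigma^2=\ep$, it gives
$$
u_{k+3}=\sigma u_k,\qquad (z_3,z_4,z_5)=-\sigma(z_2,\ep z_1,z_0).
$$
Thus $u_0,u_1,u_2,z_0,z_1,z_2$ determine $\Psi$, and \eqref{eq:U2} becomes
\begin{alignat*}{2}
&(k=0)\qquad& z_0+i\ep z_1+is_2+\ep\sigma r_0&=0,\\
&(k=1)& z_1-i\sigma z_2+i\sigma s_0+\ep r_1&=0,\\
&(k=2)& z_2+i\ep z_0+i\sigma s_1+\ep\sigma r_2&=0,\\
&(k=3)& z_2+i\ep z_1-is_2-\ep\sigma r_2&=0,\\
&(k=4)& \ep z_1-i\sigma z_2-i\sigma s_0-r_1&=0,\\
&(k=5)& (1+i\ep)z_0-i\sigma s_1-\ep\sigma r_0&=0.
\end{alignat*}

Let $\ep=-1$. Then $k=1,4$ give $z_1=-i\sigma s_0$ and $z_2=-i\sigma r_1$, and
$k=0$ gives $z_0$. The other three equations say that $(u_0,u_1,u_2)$ is killed
by
\begin{equation}\label{eq:det}
\begin{pmatrix}2-i&1&-1-i\\0&1-i&1\\4-2i&3+i&0\end{pmatrix}
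\quad\text{or}\quad
\begin{pmatrix}1-i&1&-i\\1&1-i&1+i\\4-2i&3+i&2\end{pmatrix},
\end{equation}
according as $\sigma=i$ or $-i$. Both determinants are $5-5i$. So $\Psi=0$, a
contradiction.

Let $\ep=1$. Then $k=1,4$ give $z_1=i\sigma z_2$ and $r_1=-i\sigma s_0$. The sum
of the other four equations gives $(1+i)z_0=(\sigma-1)z_2$, and then $k=3,5$ give
$u_0+\sigma(1+i)u_1+iu_2=0$. As $n>3$, the vector $(u_0,u_1,u_2;z_0,z_1,z_2)$ is
a multiple of
$$
(1,\,i-1,\,-i;\ 0,\,-1,\,i)\quad\text{or}\quad(1,\,0,\,i;\ 1+i,\,-1,\,-i),
$$
according as $\sigma=1$ or $-1$. For $p=3$ the sum \eqref{eq:Brandt} is over
$\omega\pm\iota$ and $\bar\omega\pm\iota$. In both cases it gives
$$
a_3(g)u_0=z_3-z_0+\Psi_2(2)+\Psi_6(4)=-2iu_0.
$$
But $a_3(g)=\pm4i$ by \eqref{eq:a3}, again a contradiction.

\subsection{The case of odd $xd$}
Now let $\BB$ be the rational Hamilton quaternions, $\OO$ the Hurwitz order, and
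$R=\ZZ[\bi]+2\ZZ[\bi]\bj$. Let $J\subset\BB_2^*$ be generated by $R_2^*$ and
$1+\bi$. Direct multiplication shows that
$$
\Lambda(2)=\Lambda(1+\bi)=1,\qquad
\Lambda(c_0+2c_1\bi+2c_2\bj+2c_3\bk)=i^{-c_0c_1}(-1)^{c_2c_3}\quad(c_0\text{ odd})
$$
defines a character of $J$. Since $[\OO_2^*:R_2^*]=12$ and $[\OO^*:R^*]=6$, the
set $\OO^*R_2^*$ consists of all units of norm $1$ modulo $4$. Hence
$\BB^*\widehat R^*$ is a subgroup of index two in $\widehat\BB^*$.

Extend $\Lambda$ to a function on $\BB^*\backslash\widehat\BB^*$, supported on
this subgroup and unramified at odd primes. Its eigenvalue for $T_5$ is the sum
of $\Lambda$ over $1\pm2\bi$, $1\pm2\bj$, $1\pm2\bk$, which is $4$. As $\Lambda$
is trivial on $1+(1+\bi)^7\OO_2$, the corresponding newforms have trivial
character and level dividing $256$. The only such newform with $a_5=4$ is that
of $C$ \cite{LMFDB}. So the representation of $\BB_2^*$ attached to $C$ contains
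a $\Lambda$-eigenvector.

By Proposition \ref{prop:local}, we may realize $g$ on $\BB$, using this vector
at $2$ and new vectors elsewhere. The resulting function is nonzero on
$\widehat R^*$, because the invertible operator $U_7$ interchanges the two
cosets. To describe it, let $\alpha+\beta\bj$, with $\alpha,\beta\in\ZZ[\bi]$, act
by $\left(\begin{smallmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{smallmatrix}\right)$.
It acts linearly on $\FF_5^2$, with $\bi\mapsto2$ in the entries. It acts by
M\"obius maps on $\{\xi\in\FF_7[\bi]:\xi\bar\xi=-1\}$, which is a model of
$\mathbb P^1(\FF_7)$. We obtain a function $\Psi(v,\xi)$, nonzero modulo $\fn$,
with $\Psi(0,\xi)=0$ and
$$
\Psi(2v,\xi)=\ep\Psi(v,\xi),\qquad \Psi((1+\bi)v,\bi\xi)=\theta\Psi(v,\xi).
$$
Here $\theta=-1$ if $e=1$, and $\theta=\chi_5(2)=i$ if $e=5$. Put
$\lambda=-a_3(g)a_7(g)$, so that $\lambda\equiv\pm4$. Since $-U_7$ acts as the
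Atkin--Lehner involution, the analogues of \eqref{eq:Brandt} are
$$
a_5(g)\Psi(v,\xi)=\sum_{\gamma\bar\gamma=5}\Lambda(\gamma)\Psi(\gamma v,\gamma\xi),
\qquad
\lambda\Psi(v,\xi)=\sum_{\gamma\bar\gamma=21,\ \ker\gamma=\xi}
\Lambda(\gamma)\Psi(\gamma v,\operatorname{im}\gamma),
$$
with $\gamma\in R^*\backslash R$, and kernel and image taken modulo $7$. For
$q=2+3\bi$, the six elements of norm $5$, and the four of norm $21$ with kernel
$q$, are as follows.
$$
\begin{array}{c|cccccc}
\gamma&1+2\bi&1-2\bi&1+2\bk&1-2\bj&1+2\bj&1-2\bk\\\hline
\Lambda(\gamma)&-i&i&1&1&1&1\\
\gamma q&\bar q&-\bi\bar q&-\bi\bar q&-\bar q&-\bi\bar q&-q\\
\gamma\bar q&\bi q&q&-\bar q&-q&\bi q&\bi q
\end{array}
$$
$$
\begin{array}{c|cccc}
\gamma&1-2\bj+4\bk&1+2\bi+4\bj&3-2\bi+2\bj+2\bk&1-4\bi-2\bk\\\hline
\Lambda(\gamma)&1&-i&i&-1\\
\operatorname{im}\gamma&-q&-\bar q&-\bi\bar q&\bar q
\end{array}
$$
Let $v_\infty=(1,0)$ and $v_c=(c,1)$. Then $\Psi$ is determined by
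$A_c=\Psi(v_c,q)$ and $B_c=\Psi(v_c,\bar q)$, for $c=\infty,0,1,2,3,4$. Let $S$
be the matrix $\bigl(\psi(\det(v_c,v_{c'}))\bigr)$, with zero diagonal. The first
table gives $a_5(g)A=SA'$ and $a_5(g)B=SB'$, where
\begin{align*}
A'&=(-i\ep B_0,\ i\ep\theta B_\infty,\ \ep\theta B_3,\ B_2,\ \theta B_4,\ \ep A_4),\\
B'&=(-i\ep\theta A_0,\ i\ep A_\infty,\ \ep B_1,\ A_2,\ \ep\theta A_1,\ \theta A_3).
\end{align*}
The second gives
\begin{equation}\label{eq:T3}
\begin{aligned}
\lambda A_\infty&=\ep A_\infty-i\ep B_0+i\theta B_4-B_3,\\
\lambda A_0&=\ep A_4-iB_3+i\theta B_1-B_4,\\
\lambda A_1&=\ep A_3-iB_2+i\ep\theta B_0-B_\infty,\\
\lambda A_3&=\ep A_1-i\ep B_\infty+i\theta B_2-\ep B_0,\\
\lambda A_4&=\ep A_0-\ep(1+i)B_1+i\ep\theta B_\infty.
\end{aligned}
\end{equation}
Write $P=A_1+A_3$ and $Q=A_1-A_3$.

\medskip\noindent\textbf{The case $e=1$.}
As $g$ is new at $5$, we have $\sum A_c=\sum B_c=0$. With $a_5(g)=1$ this gives
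$A'=-A$ and $B'=-B$. Hence $A_4=0$ and
$B=(-iA_0,-iA_\infty,0,-A_2,A_1,A_3)$. Adding the two vanishing sums gives
$A_\infty+A_0=-(1+i)P$. By \eqref{eq:T3},
$$
\lambda(A_\infty+A_0)=-(1+i)P,\quad
\lambda(A_\infty-A_0)=-(1-i)Q,\quad
(\lambda+1)Q=-(1+i)(A_\infty-A_0).
$$
Since $\Psi\neq0$, it follows that $(\lambda-1)(\lambda+2)=0$. For $\lambda=\pm4$
this forces $n\leq5$.

\medskip\noindent\textbf{The case $e=5$.}
Put $\pi=1+2i$ and $(u,v,w,s,t)=(A_\infty,A_0,A_2,A_4,B_1)$. Here $S^2=5$, so
$\bar\pi A'=SA$ and $\pi B=SB'$. Two of these twelve equations are
$$
\bar\pi s+u+v-w-Q=0,\qquad \pi t+iu+v-w-iQ=0.
$$
The other ten express each of $B_3\mp B_4$, $B_\infty$, $B_0$, $B_2$ in two ways.
Comparing the expressions gives
\begin{gather*}
P=4iu+(3+3i)w,\qquad Q=(1-i)v+\pi s-i\bar\pi t,\\
(3+3i)(u+Q)-2w+\pi s+\bar\pi t=0,\\
(3+3i)(v+w)+2P+\pi s+i\bar\pi t=0,\\
(i-1)u-4iv+(3+3i)P-\pi s+\bar\pi t=0.
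\end{gather*}
The first four of these seven equations yield
$$
2v=(1+i)u+(3-2i)s+(3+2i)t,\qquad 2w=(1+i)u+(2-5i)s+(2+5i)t.
$$
After division by $5$ or $10$, the last three then reduce to
$$
(1+i)u=-\pi s-\bar\pi t,\qquad(5-4i)s=(4-5i)t,\qquad(8-i)s=(8+i)t.
$$
As $\Psi\ne0$, we have $(s,t)\neq(0,0)$. The last two equations have determinant
$-17(1+i)$, so $n=17$ and $(s:t)=(8+i:8-i)$. We also find $v=\bar\pi s+\pi t$ and
$B_\infty=t-s$. The last line of \eqref{eq:T3} becomes
$(\lambda+2-2i)s=(1-i)t$, whence $\lambda\equiv5\not\equiv\pm4\pmod{17}$. This
finishes the case $n\geq7$.

\section{The case $n=2$}

The second curve in the next statement will be used for $n=5$.

\begin{proposition}\label{prop:rank0}
For $(A,B)=(200,3000)$ or $(140,980)$, the only affine rational point of
$Y^2=X^3+AX^2+BX$ is $(0,0)$.
\end{proposition}

\begin{proof}
The reduction is additive at $2$ and of type $\mathrm{III}^*$ or $\mathrm{III}$
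at $5$, so the torsion has order $2$. The $2$-isogenous curves have
$(A,B)=(-100,1750)$ and $(-70,980)$. For each of the four pairs, consider the
squarefree $c\mid B$ for which $cu^4+Au^2v^2+(B/c)v^4$ is a square for some
coprime $u,v$. By descent via $2$-isogeny, the ranks are $0$ if always $c\sim1$
or $c\sim B$. As $v_5(B)$ is odd, we may assume $5\nmid c$, and then
$c\equiv\pm1\pmod5$. Also $c>0$ if $A<0$. If $B=980$ and $c=\pm14$, the quartic
is exactly divisible by $7$. There remain $c=-1,\pm6$ for $B=3000$, $c=14$ for
$B=1750$, and $c=-1$ for $A=140$. Each is impossible modulo $32$.
\end{proof}

Let $n=2$. Since $F\equiv3T^2\pmod7$, we have $\kappa\in\{5,10\}$. For odd $x$ we
have $F\equiv1$ or $3\pmod8$, so $\kappa=10$. Then $X=100d^2/x^2\neq0$ gives a
rational point on the first curve, a contradiction.

\section{The case $n=3$}

\noindent\textbf{The cases $\kappa=1,10$.}
Here \eqref{eq:ab} gives an affine rational point on $Y^2=X^3+70c^2$, where
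$c=10/\kappa$. This curve has trivial torsion, and we show that its rank is $0$
by descent via $3$-isogeny \cite[\S8.4]{Cohen}. The descent maps are
$Y+c\sqrt{70}$ and, on the isogenous curve, $Y+3c\sqrt{-210}$, modulo cubes. The
two fields have class numbers $2$ and $8$, and the primes dividing $2c\sqrt{70}$
and $6c\sqrt{-210}$ ramify in them. So the images are represented by units, and
only $\eta^{\pm1}$ has to be excluded. It would give a primitive solution of
$$
cw^3=251(3u^2v+70v^3)\pm30(u^3+210uv^2),
$$
and there is none modulo $9$.

\medskip\noindent\textbf{The case $\kappa=2$.}
Take $E$ as in Section \ref{sec:mod}. Inertia at $5$ acts on $E[3]$ with
eigenvalues $\pm i\notin\FF_3$, so $E[3]$ is irreducible. It is ramified at $2$
and $7$, and by \cite[Theorem 1.1]{Ribet} it arises from a newform of level $350$.
The inertial characters of this form at $5$ have order dividing $4$ or $6$, hence
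equal to $4$. Its twist $g$ has level $70$, so $a_3(g)^2=-6\equiv0$ by
\S\ref{sec:xeven}. By Fontaine's theorem \cite[Theorem 2.6]{Edix}, $E[3]$ is then
irreducible over $\QQ_3$. This is false, as $E$ has multiplicative reduction at
$3$.

\medskip\noindent\textbf{The case $\kappa=5$.}
If $m=0$ in \eqref{eq:quad}, then $x^2=5v(6u^2+35v^2)$ and $u\mid T$. So $v$ is
odd, $\gcd(u,35v)=1$, and $6u^2+35v^2\sim1$ or $3$. The first is impossible
modulo $7$ and the second modulo $5$.

Otherwise, since $\eta=(3\sqrt{14}+5\sqrt5)^2$, the right side of
\eqref{eq:quad} can be written as
$(3\sqrt{14}\pm5\sqrt5)(u\sqrt{10}\pm v\sqrt7)^3$, with new coprime integers $u,v$.
Thus
$$
x^2=30A+25B,\quad\pm T=25A+21B,\qquad A=10u^3+21uv^2,\quad B=30u^2v+7v^3.
$$
If $3\mid x$, then $3$ divides $v$ and $u$. Hence $x^2=625a^6\equiv4\pmod9$ and
$T\equiv2\pmod3$. These force $v\equiv1$ and $u\equiv2\pmod3$, so the sign is
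$+$ and $d^2=-5A-4B$. With $w=u+v$ and $s=2u+v$, we have
\begin{equation}\label{eq:cubics}
x^2=5(s^3+18sw^2+16w^3),\qquad d^2=-(7u^3-6u^2w+21uw^2+28w^3).
\end{equation}
Note that $v$ is odd, and that $5\mid u$ because $5\mid A$ and $5\nmid T$.

Suppose $d$ is even. Then $4\mid u$ and $v\equiv7\pmod8$, so
$s\equiv w\equiv3\pmod4$. The Hilbert symbol $(5s,5w)_p$ is therefore $-1$ at
$p=2$. It is $1$ at $p=5$, since $s\equiv w\not\equiv0$. At any other prime
dividing one entry, \eqref{eq:cubics} shows that the other entry is a nonzero
square. Also $s$ and $w$ are not both negative. This contradicts the product
formula.

Suppose $d$ is odd. Then $u\equiv1\pmod8$. Arguing in the same way with
\eqref{eq:cubics}, we get $(-7u,-7w)_p=1$ at every place $p\neq7$. If $7\nmid w$,
then $-w$ is a square modulo $7$. If $7\mid w$, then $w\equiv-7u\pmod{49}$. In
both cases the symbol at $7$ is $(\frac u7)$, so $u^3\equiv1\pmod7$. But then
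$T\equiv5$ and $x^2=625a^6\equiv0$ or $2$, so $d^2\equiv5$ or $3\pmod7$, which is
impossible.

\section{The case $n=5$}

Put $z=y/x>0$, so that
\begin{equation}\label{eq:genus2}
z^5+7=10\tau^2,\qquad\tau=1+(d/x)^2.
\end{equation}
Let $K=\QQ(\vt)$, where $\vt=\sqrt[5]7$, and let $\zeta$ be a primitive fifth root
of unity. For $p=2,5$ we have $K\otimes\QQ_p=\QQ_p\times\QQ_p(\zeta)$. The
discriminant of $K$ is $5^37^4$, and its Minkowski bound is below $35$. The primes
of norm below $35$ that do not divide $10$ have norms $3,7,13,17,19,23,29$, one of
each. The elements
$$
\vt-1,\quad\vt,\quad\vt+2,\quad\vt^2-2,\quad3-2\vt,\quad\vt+8,\quad\vt+5
$$
have norms $6$, $7$, $39$, $17$, $19$, $75\cdot19\cdot23$, $108\cdot29$. Hence
$\OO_K[1/10]$ is principal. The group $G\subset K^*/K^{*2}$ of classes with even
valuation away from $10$ therefore has dimension $7$. It contains $-1$, $2$, $5$
and
$$
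g_1=1+\vt,\qquad g_2=2-\vt,\qquad g_3=3+\vt,\qquad g_4=2+\vt^2,
$$
of norms $8$, $25$, $250$, $81$; here $(g_4)$ is the fourth power of the prime of
norm $3$.

Let $M=\QQ_2(\zeta)$, with valuation $v$ and residue field $\FF_{16}$. Embed $K$ in
$M$ so that $\vt\equiv-\zeta\pmod8$. Define a homomorphism
$\ell:M^*/M^{*2}\to\FF_{16}$ by $\ell(2^k\mu(1+2c))=c\bmod2$, where $\mu^{15}=1$.
Put $\nu=(1+\zeta)^{-1}=\zeta+\zeta^3\in\FF_{16}$, so that $\nu^4=\nu+1$. We have
$\ell(2)=\ell(5)=0$ and $\ell(-1)=1$. Using
$(1+\zeta^3)^2=1-\zeta+2(\zeta+\zeta^3)$, we also find
$$
\ell(g_1)=\zeta+\zeta^2,\qquad\ell(g_2)=\zeta^4,\qquad
\ell(g_3)=\zeta^2+\zeta^3,\qquad\ell(g_4)=\zeta^3.
$$
These four values are independent over $\FF_2$. So our seven elements are a basis
of $G$, and a class in $G$ is determined by $\ell$ and its norm.

By \eqref{eq:genus2}, $z+\vt$ lies in $G$ and has norm $\sim10$. If $x$ is even,
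then $v(z)\leq-3$ and $\ell(z+\vt)=\ell(z^5+7)=0$. If $x$ is odd, then
$z\equiv F\equiv1$ or $3\pmod{16}$, according as $d$ is odd or even. Hence
\begin{equation}\label{eq:classes}
z+\vt\sim10\ \ (x\text{ even}),\qquad z+\vt\sim5g_1\ \ (xd\text{ odd}),\qquad
z+\vt\sim g_3\ \ (d\text{ even}).
\end{equation}

\subsection{The case of odd $d$}
By \eqref{eq:quad}, $\gamma=(10\tau+\sqrt{70})/(10\tau-\sqrt{70})$ is $\eta^{2m}$
times a fifth power. The primes $19$ and $29$ are inert in $\QQ(\sqrt{70})$.
Modulo them $\eta$ has order $20$ and $30$, so it is not a fifth power.

Modulo $19$, the polynomial $z^5+7$ has the factors $z+11$ and $z^2+6z+7$. If
$19\nmid x$, then \eqref{eq:classes} shows that the first is not a nonzero square.
The possible values are
$$
\begin{array}{c|cccccccccc}
\tau&1&2&5&10&17&7&18&12&8&6\\\hline
z&10&13&3&6&13&12&10&12&17&7
\end{array}
$$
This leaves $\tau=1,5,18,6$, where $\gamma=\eta^{-2},-\eta^2,\eta^2,\eta^{-1}$. In
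each case $z^2+6z+7$ is a nonsquare, so $z+\vt\not\sim10$. If $19\mid x$, then
$\gamma\equiv1$ and $m=0$. We conclude that $2m\not\equiv1\pmod5$, and that $m=0$
if $x$ is even.

Suppose $x$ is odd. Modulo $29$ we use the factors $z-5$ and $z^2+4z-4$. At the
corresponding primes $5g_1$ is a square. As $10$ is a nonsquare modulo $29$, it
follows that $29\nmid x$, and that neither factor is a nonsquare. The table
$$
\begin{array}{c|ccccccccccccccc}
\tau&1&2&5&10&17&26&8&21&7&24&14&6&0&25&23\\\hline
z&2&6&3&24&12&23&20&20&14&3&15&9&5&10&9
\end{array}
$$
leaves $\tau=7,25$, where $\gamma=\eta^6,-\eta$. So $2m\equiv1\pmod5$, a
contradiction.

Suppose $x$ is even. If $5\nmid x$, then $z\equiv3\pmod5$, and $z+\vt$ is a
uniformizer of $\QQ_5(\zeta)$, contrary to \eqref{eq:classes}. So $\kappa=10$, and
\eqref{eq:quad} with $m=0$ gives
$$
x^2=50v(u^4+140u^2v^2+980v^4),\qquad u\mid T.
$$
The last factor is prime to $50v$, so it is a square. This contradicts Proposition
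\ref{prop:rank0}.

\subsection{The case of even $d$}
Put $D=10g_3$, and consider the $2$-isogenous curves
$$
\cE:DY^2=X(X^2-5X+5),\qquad\cE':DY^2=X(X^2+10X+5)
$$
over $K$. Their descent homomorphisms $\delta,\delta'$ take values in $G$. They
send a point to the class of $DX$, or equally of the quadratic factor, whichever
is nonzero. If $r$ is the rank of $\cE(K)$, then
$2^{r+2}=\#\operatorname{im}\delta\cdot\#\operatorname{im}\delta'$.

\begin{proposition}\label{prop:selmer}
We have $\operatorname{im}\delta\subseteq\langle5,2g_1,2g_3\rangle$ and
$\operatorname{im}\delta'\subseteq\langle5,D\rangle$.
\end{proposition}

\begin{proof}
In $\QQ_5$ we have $\vt\equiv47\pmod{125}$. The square classes above $5$ are
$$
\begin{array}{c|ccccccc}
&-1&2&5&g_1&g_2&g_3&g_4\\\hline
\QQ_5&1&2&5&2&5&2&1\\
\QQ_5(\zeta)&1&2&1&2&g_3&g_3&1
\end{array}
$$
Over $\QQ_5$, both quadratic factors are always $\sim1$ or $5$. Over
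$\QQ_5(\zeta)$, they are squares unless $X/\sqrt5$ is a unit. In that case $DX$ has
odd valuation, so $X/\sqrt5\equiv\pm2$. Then $X\sim2\sqrt5\sim1$, since
$(5\pm\sqrt5)/2=-(\zeta-\zeta^{-1})^2$. The local class is thus $1$ or $D$. By the
table, both images lie in $G_1=\langle-1,5,2g_1,2g_3,g_4\rangle$.

The values of $\delta$ are positive. In $\QQ_2$ we have $\vt\equiv7\pmod{32}$, so
$D\sim1$, $2g_1\sim2g_3\sim5$ and $g_4\sim3$. For a point of $\cE(\QQ_2)$ we have
$X^2-5X+5\sim1$ or $5$. This is clear if $X$ is not a unit, and otherwise follows
from $X\equiv6-5X\pmod8$. The first inclusion follows.

For a point of $\cE'(M)$ with $v(X)\neq0$, we have $\ell(X^2+10X+5)=0$. If
$v(X)=0$, then $(X+5)^2-20$ is zero or has odd valuation, so $X\equiv1\pmod4$. Hence
$\ell\circ\delta'$ takes only the values $0$ and $\ell(D)$. The kernel of $\ell$ on
$G_1$ is $\langle5\rangle$, which gives the second inclusion.
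\end{proof}

Write $\#\operatorname{im}\delta=2^{k+1}$, so that $r\leq k+1$. Assuming $z\neq3$,
we shall show that $r\geq k+2$.

The points of $\cE(M)$ with $v(X)<0$ lie in the formal group, with parameter
$t=-X/(Y\sqrt D)$. The logarithm is an odd series $t+\cdots$ in $\ZZ_2[[t]]$, and
$t^2=X/(X^2-5X+5)$. So
\begin{equation}\label{eq:log}
(\log P)^2=X^{-1}H(X^{-1})\quad\text{for a fixed series }H\in1+U\ZZ_2[[U]].
\end{equation}
Extend $\log$ to a homomorphism $\cE(M)\to\sqrt D\,M$. Let $W$ be the
$\QQ_2$-span of $\log\cE(K)$, so that $\dim W\leq r$. For $0\neq w\in W$, let
$[w]\in\FF_{16}$ be the residue of $w^2/2^{v(w^2)}$. If $w=2^j\sqrt D\,u$ with $u$ a
unit, then $[w]=(D/2)u^2$, which is $\FF_2$-linear in $u$ modulo $2$. Hence the
values $[w]$, together with $0$, form an $\FF_2$-space $\overline W$ of dimension
$\dim W$.

Let $P\in\cE(K)$. If $X(P)$ is integral in $M$, then, as $v(D)=1$, it is congruent
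modulo $2$ to one of the roots $0$, $(5\pm\sqrt5)/2$. So $P+Q$ lies in the formal
group for some $Q\in\cE(M)[2]$. Over $M$ we have $\delta(Q)\sim1$ or $-D$, and
$\delta(P+Q)$ has even valuation. Thus
\begin{equation}\label{eq:lead}
\ell(\delta(P+Q))=\ell(\delta(P))+v(\delta(P))\,\ell(-D).
\end{equation}
With $X=X(P+Q)$, the left side is $\ell(1-5/X+5/X^2)=1/(2X)\bmod2$. By
\eqref{eq:log}, this is $[\log P]$ whenever it is nonzero. The right side of
\eqref{eq:lead} sends the classes $5$, $2g_1$, $2g_3$ to $0$, $1+\nu$, $1$. By
Proposition \ref{prop:selmer}, $\overline W$ contains a $k$-dimensional subspace of
$\langle1,\nu\rangle$.

Next, for $\Phi=Z^4-Z^3+Z^2-Z+1$ and $X=5(Z^2-1)^2/(4\Phi)$, we have the identity
$$
X^2-5X+5=5\left(\frac{Z^4-6Z^3+6Z^2-6Z+1}{4\Phi}\right)^2.
$$
Take $Z=z/\vt$. Then $\Phi\sim D$ by \eqref{eq:genus2} and \eqref{eq:classes}, and
we obtain a point $P_z\in\cE(K)$ with
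$$
X(P_z)=\frac{(z+\vt)^3(z-\vt)^2}{8\tau^2}.
$$
The pair $(z,\tau)=(3,5)$ likewise gives a point $P_3$. By \eqref{eq:log},
$[\log P_3]=[\log P_z]=\nu^5$.

Suppose that $h=z-3\neq0$, and recall that $v(h)\geq4$. We have
$$
\frac{X(P_z)}{X(P_3)}=\frac{25}{\tau^2}
\Bigl(1+\frac h{3+\vt}\Bigr)^3\Bigl(1+\frac h{3-\vt}\Bigr)^2,\qquad
\tau^2\equiv25\pmod{h/2}.
$$
Both abscissae have valuation $-3$, so their inverses agree modulo $4h$. By
\eqref{eq:log}, the element $\rho=\tau\log P_3/(5\log P_z)$ of $M$ satisfies
$\rho^2\equiv1+h\nu\pmod{2h}$. Hence $\pm\rho\equiv1+(h/2)\nu\pmod h$ for one choice
of sign. The element $w=(\pm\rho-1)\log P_z$ lies in $W$, and $[w]=\nu^7$.

Now $1$, $\nu$, $\nu^5=\nu^2+\nu$ and $\nu^7=\nu^3+\nu+1$ are independent over
$\FF_2$. So $r\geq\dim\overline W\geq k+2$, a contradiction. Therefore $z=3$ and
$\tau=5$, which means that $x=1$ and $d=\pm2$. Theorem \ref{thm:main} is proved.

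\section{Concluding remarks}

The solution $(-1)^5+1^5+3^5=3^5$ gives a check on Section \ref{sec:mod}, where it
shows itself as the factor $5$ in the determinants of \eqref{eq:det}. For longer
progressions, Villagra Torcomian \cite{VT} meets a space of newforms, of level
divisible by $2^8$, that seems too large to compute. Fixing the components at the
bad primes may help there too, although we know no reason why the resulting
determinants should always have such small prime factors.

\end{document}
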